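\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Sharp rates for Stein importance sampling from a biased Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein importance sampling removes the bias of a Markov chain by giving its states the non-negative weights that minimize a kernelized Stein discrepancy. For Markov chain input, the best rate known to us is the Monte Carlo rate $n^{-1/2}$. We prove that the error is $\oP(n^{-1/2})$ for every geometrically ergodic chain under an $L^2\log L$ condition, which cannot be weakened. We then find the minimax rate in terms of the eigenvalues of the kernel. For bounded weighted kernels with eigenvalues of order $j^{-\alpha}$, it is $n^{-1+1/(2\alpha)}$ for independent samples and for reversible geometrically ergodic chains, and $(n/\log n)^{-1+1/(2\alpha)}$ for general geometrically ergodic chains. For the canonical Stein kernel with a base kernel of Sobolev type, reweighting a sufficiently dispersed chain matches the rate of the best $n$-point probability measure. These results follow from one inequality, which bounds the error of positive weights by the error of stable interpolation. We also show that consistency can fail when the kernel is replaced by an unbiased estimator.
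\end{abstract}

\section{Introduction}

We wish to approximate a probability measure $\pi$ using the states $X_1,\dots,X_n$ of a Markov chain whose invariant law $\nu$ is unknown and need not equal $\pi$. Unadjusted Langevin algorithms and tempered samplers are typical sources of such states. Given a Stein kernel $k_\pi$, \emph{Stein importance sampling} \cite{LL} returns the measure $\hat\pi^n=\sum_i w_i\delta_{X_i}$ whose kernelized Stein discrepancy (KSD) from $\pi$ is smallest. Its error is
\[
D_n=\mathbb{S}(\hat\pi^n\Vert\pi)=\min\Big\{\Big(\sum_{i,j=1}^n w_iw_jk_\pi(X_i,X_j)\Big)^{1/2}:\ w_i\ge0,\ \sum_{i=1}^n w_i=1\Big\}.
\]
Throughout, $\pi\ll\nu$, and we put
\[
F(x)=\frac{\dd\pi}{\dd\nu}(x)\,k_\pi(x,x)^{1/2}.
\]

Hodgkinson, Salomone and Roosta \cite[Theorem 1]{HSR} treated $V$-uniformly ergodic chains. They proved that $D_n\to0$ in probability if $k_\pi(x,x)^2\le CV(x)^r$, and that $D_n=\OP(n^{-1/2})$ if $F^4\le CV^r$, for some $r<1$. Almost sure convergence was later obtained under further conditions \cite{Riabiz,Wang}; see \cite{LMO} for a survey. Li, Dwivedi and Mackey \cite[Theorem 1]{LDM} reduced the condition for the rate $\OP(n^{-1/2})$ to $\nu(F^{2+\epsilon})<\infty$. They also proved $\E D_n^2=o(n^{-1})$ for independent samples, provided that $\dd\pi/\dd\nu$ is bounded and $k_\pi(x,x)$ has more than three moments \cite[Theorem 2]{LDM}. Liu and Lee \cite{LL} had earlier beaten the Monte Carlo rate for independent samples and uniformly bounded eigenfunctions.

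Explicit rates have mostly been studied for kernel quadrature with independent nodes. Signed weights are well understood \cite{Bach,KS}. For positive weights, samples from $\pi$, and a bounded kernel with eigenvalues $\mathcal{O}(j^{-\alpha})$, Hayakawa \cite{Hayakawa} recently obtained the rate $n^{-(\alpha-1)/(\alpha+1)}$, which beats Monte Carlo when $\alpha>3$. Neumayer, Sch\"afer and Ullrich \cite{NSU} obtain positive rules that are optimal up to logarithmic oversampling. Their nodes are drawn from a density built from the eigenfunctions, whereas in post-hoc correction the sampling law is given.

\subsection{Contribution}

The main result is Theorem~\ref{thm:main} in \S\ref{sec:SIS}, and matching lower bounds are in \S\ref{sec:lower}.
\begin{enumerate}[label=(\Roman*)]
\item Almost sure consistency needs only Harris recurrence. For geometrically ergodic chains, $D_n=\oP(n^{-1/2})$ whenever $\nu(F^2\log(e+F))<\infty$, and $\nu(F^2)<\infty$ suffices if the chain is also reversible. Neither the rate nor the logarithm can be improved.
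\item If $F\le B$ and the weighted kernel has eigenvalues $\lambda_j$, then
\[
D_n^2=\OP\Big(\frac1n\sum_j\min\{\lambda_j,B^2/n\}\Big)
\]
for independent samples and for reversible geometrically ergodic chains. This is minimax optimal for every eigenvalue sequence. For general geometrically ergodic chains, $n$ is replaced by $n/\log n$, and this loss is unavoidable. A version with leverage functions gives rates faster than $1/n$.
\item For the canonical Stein kernel on $\R^d$ with base smoothness $r+1$, a sufficiently dispersed chain gives $D_n=\OP(n^{-r/d})$ (Corollary~\ref{cor:canon}). For Sobolev-type kernels that detect tightness, no probability measure with $n$ atoms has a better rate.
\end{enumerate}
The proofs combine an inequality for independent vectors (\S\ref{sec:iid}) with the extraction of an independent sample of size proportional to $n$ from the chain (\S\ref{sec:sub}). All of these results concern the exact kernel. The theorem of \cite{HSR} is also stated for unbiased estimators of the kernel, but \S\ref{sec:est} gives a counterexample to that part.

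\subsection{Notation}

The state space $S$ is Polish. The kernel $k_\pi$ is measurable and has a separable reproducing kernel Hilbert space $H_\pi$. The only Stein property that we use is that every $h\in H_\pi$ is $\pi$-integrable with $\pi(h)=0$. With $\Phi(x)=k_\pi(x,\cdot)$, we have $\mathbb{S}(\eta\Vert\pi)=\|\int\Phi\,\dd\eta\|$. Thus $D_n$ is the distance from the origin to the convex hull of $\Phi(X_1),\dots,\Phi(X_n)$.

A chain with transition kernel $P$ is \emph{$V$-uniformly ergodic}, for $V:S\to[1,\infty)$, if $\nu(V)<\infty$ and $|P^tf(x)-\nu(f)|\le CV(x)\varrho^t$ for some $\varrho<1$ and all $|f|\le V$. Every geometrically ergodic chain has this property on an absorbing set of full measure \cite{MT,RR}. The initial law is arbitrary. Constants $c,C>0$ may change between occurrences and never depend on the sample size. In \S\ref{sec:iid} they depend only on the exponents $p$, $\beta$ and $\theta$.

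\section{Positive Weights for Independent Samples}\label{sec:iid}

Let $\psi,\psi_1,\psi_2,\dots$ be independent and identically distributed in a separable Hilbert space $H$, with $\E\psi=0$ and $\E\|\psi\|^2<\infty$. We study
\[
R_n=\min_{\|v\|_\infty\le1/2}\Big\|\sum_{i=1}^n(1+v_i)\psi_i\Big\|.
\]
Weights in such a box, and the dual $\ell^1$ formulation used below, appear in \cite{NSU}, following \cite{MNW}. We compare $R_n$ with the \emph{stable interpolation error}
\[
e_m=\E\min_{\|a\|_2\le1}\Big\|\psi-\sum_{j=1}^ma_j\psi_j\Big\|^2,\qquad e_0=\E\|\psi\|^2,
\]
in which the coefficients may have either sign. For a fixed $\beta\ge0$, put
\[
\bar e_n=\max_{0\le m<n}\Big(\frac{m+1}{n}\Big)^{\beta}e_m .
\]
Then
\begin{equation}\label{eq:double}
\bar e_m\le(n/m)^\beta\bar e_n\quad\text{for }1\le m\le n,
\end{equation}
and $e_m=\mathcal{O}(m^{-\beta})$ implies $\bar e_n=\mathcal{O}(n^{-\beta})$. By separability, $\min_{j\le m}\|\psi-\psi_j\|\to0$ almost surely. Dominated convergence gives $e_m\to0$, so $\bar e_n\to0$ whenever $\beta>0$.

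We begin with fixed vectors and Gaussian coefficients. Write $\Psi a=\sum_{i\le n}a_i\psi_i$, $K=\Psi^*\Psi$ and $M_t=K(K+t)^{-1}$. The ridge leverage scores are
\begin{equation}\label{eq:ridge}
\ell_i(t)=(M_t)_{ii}=\min_{a\in\R^n}\big\{\|a\|_2^2+t^{-1}\|\psi_i-\Psi a\|^2\big\}\le\min\{1,\|\psi_i\|^2/t\}.
\end{equation}
The next proof alternates ridge smoothing and truncation. Repeated truncation is also the idea behind the Kashin representations of \cite{LV}. Here the ridge parameter doubles at each step, and each coordinate is corrected from its own scale onwards.

\begin{proposition}[Gaussian Correction]\label{prop:gauss}
Fix $\psi_1,\dots,\psi_n\in H$ and $p\ge1$, and let $\Lambda_i=\sup_{t>0}t\,\ell_i(t)^p$. If $g$ is standard normal in $\R^n$, then
\[
\E\min_{\|v\|_\infty\le1/8}\|\Psi(g-v)\|^2\le C\sum_{i=1}^n\Lambda_i .
\]
\end{proposition}

\begin{proof}
Discard zero vectors, so that $0<\Lambda_i<\infty$, and choose $k_0\in\mathbb{Z}$ with $2^{k_0}\le\min_i\Lambda_i$. Define thresholds
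\[
c_{k,i}=\tfrac18\big(1-2^{-1/(4p)}\big)\,(2^{-k}\Lambda_i)^{1/(4p)}\,\ind\{2^k>\Lambda_i\},
\]
so that $\sum_kc_{k,i}\le1/8$. Put $r_{k_0}=g$ and, for $k>k_0$,
\[
f_k=M_{2^k}r_{k-1},\qquad r_{k,i}=\operatorname{sign}(f_{k,i})\,(|f_{k,i}|-c_{k,i})_+ .
\]
The vector $v=\sum_{k>k_0}(f_k-r_k)$ satisfies $\|v\|_\infty\le1/8$. Since $\|r_k\|_2\le2^{-k}\|K\|\,\|g\|_2$ for $k>k_0$, telescoping gives
\[
g-v=\sum_{k>k_0}(I-M_{2^k})r_{k-1}.
\]
For an eigenvalue $s$ of $K$ and real numbers $y_k$, the Cauchy--Schwarz inequality gives
\[
s\Big(\sum_k\frac{2^k}{s+2^k}\,y_k\Big)^2\le\Big(\sum_k\frac{s2^k}{(s+2^k)^2}\Big)\sum_k2^ky_k^2\le4\sum_k2^ky_k^2 .
\]
Summing over an orthonormal eigenbasis of $K$, we obtain
\begin{equation}\label{eq:schur}
\|\Psi(g-v)\|^2\le8\sum_{k\ge k_0}2^k\|r_k\|_2^2 .
\end{equation}

By induction, each $r_k$ is an odd, $1$-Lipschitz function of $g$. The Gaussian Poincar\'e inequality therefore gives $\E r_{k,i}^2\le1$, and the indices with $2^k\le\Lambda_i$ contribute at most $2\Lambda_i$ to $\sum_k2^k\E r_{k,i}^2$.

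Now suppose that $y=2^{-k}\Lambda_i<1$. The variable $f_{k,i}$ is odd in $g$, so it has mean zero. Its Lipschitz constant is at most
\[
\big((M_{2^k}^2)_{ii}\big)^{1/2}\le\ell_i(2^k)^{1/2}\le y^{1/(2p)}.
\]
Gaussian concentration \cite[Theorem 5.6]{BLM} gives $\E|f_{k,i}|^{8p+2}\le Cy^4$, and hence
\[
\E r_{k,i}^2\le c_{k,i}^{-8p}\,\E|f_{k,i}|^{8p+2}\le Cy^2 .
\]
These indices contribute at most $C\Lambda_i^2\sum_{2^k>\Lambda_i}2^{-k}\le C\Lambda_i$. Taking expectations in \eqref{eq:schur} finishes the proof.
\end{proof}

\begin{proposition}[Positive Weights from Interpolation]\label{prop:interp}
For every $\beta\ge0$ and $n\ge1$, we have $\E R_n\le C\,(n\bar e_n)^{1/2}$.
\end{proposition}

\begin{proof}
We first symmetrize while keeping a negative offset, in the spirit of \cite{LRS}. All suprema are over $\|h\|\le1$. Write $h_i=\langle h,\psi_i\rangle$ and $G(y)=y-|y|/4$. By the minimax theorem,
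\[
R_n=\sup_h\sum_i\big(h_i-\tfrac12|h_i|\big)=\sup_h\sum_i\big(G(h_i)-\tfrac14|h_i|\big).
\]
Let $h_i'$ be defined from an independent copy of the sample. Since $\E\psi=0$, we have $\E[G(h_i')+\frac14|h_i'|]=0$. With independent uniform signs $\epsilon_i$, Jensen's inequality and exchangeability give
\begin{align*}
\E R_n&\le\E\sup_h\sum_i\Big(\epsilon_i\big[G(h_i)-G(h_i')\big]-\tfrac14|h_i|-\tfrac14|h_i'|\Big)\\
&\le2\,\E\sup_h\sum_i\big(\epsilon_iG(h_i)-\tfrac14|h_i|\big).
\end{align*}
The function $G$ is $\frac54$-Lipschitz. For any bounded function $u$, averaging over one sign gives
\begin{align*}
\E_{\epsilon_i}\sup_h[\epsilon_iG(h_i)+u(h)]&=\tfrac12\sup_{h,\tilde h}\big[G(h_i)-G(\tilde h_i)+u(h)+u(\tilde h)\big]\\
&\le\E_{\epsilon_i}\sup_h\big[\tfrac54\epsilon_ih_i+u(h)\big].
\end{align*}
Apply this contraction step for each $i$. Then use Jensen's inequality to replace $\epsilon_i$ by $g_i/\E|g_1|$. As $5/(4\E|g_1|)<2$, we find
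\begin{equation}\label{eq:symm}
\E R_n\le4\,\E\sup_h\sum_i\big(g_ih_i-\tfrac18|h_i|\big)=4\,\E\min_{\|v\|_\infty\le1/8}\|\Psi(g-v)\|.
\end{equation}

By Proposition~\ref{prop:gauss} with $p=\beta+2$, it remains to show that $\E\Lambda_i\le C\bar e_n$. For $j\ge1$, form $2^j$ disjoint groups of $m_j=\lfloor(n-1)/2^j\rfloor$ indices other than $i$; the groups may be empty. In each group, approximate $\psi_i$ optimally with coefficients of norm at most one. Let $\Delta_j$ be the average of the squared errors. Since $m_j+1\ge n2^{-j}$,
\[
\E\Delta_j=e_{m_j}\le2^{j\beta}\bar e_n .
\]
Using the average of the $2^j$ coefficient vectors in \eqref{eq:ridge} shows that $\ell_i(t)\le2^{-j}+\Delta_j/t$.

Given $t$ with $\ell=\ell_i(t)>0$, choose $j\ge1$ such that $2/\ell\le2^j<4/\ell$. Then $t\ell\le2\Delta_j$, so $t\ell^p\le2\Delta_j(4\cdot2^{-j})^{\beta+1}$. Consequently
\[
\E\Lambda_i\le C\sum_{j\ge1}2^{-j(\beta+1)}\,\E\Delta_j\le C\bar e_n.\qedhere
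\]
\end{proof}

\subsection{Spectral estimates}

Let $T=\E\,\psi\otimes\psi$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. As in \cite{Bach}, define the leverage function and the effective dimension by
\[
L_s(y)=\langle y,(T+s)^{-1}y\rangle,\qquad N(s)=\E L_s(\psi)=\sum_j\frac{\lambda_j}{\lambda_j+s}.
\]
Matrix concentration would cost a logarithm in the next result. We instead correct the sampling error with successive fresh batches, as in the golfing scheme of \cite{Gross}, and increase the regularization between batches.

\begin{proposition}[Interpolation from Leverage]\label{prop:spec}
Let $0<\theta\le1$ and $\lambda>0$. Suppose that, almost surely,
\begin{equation}\label{eq:lev}
L_s(\psi)\le n(\lambda/s)^\theta\qquad\text{for all }s\ge\lambda .
\end{equation}
Then $\bar e_n\le C\lambda N(\lambda)$, with $\beta=1/\theta$.
\end{proposition}

\begin{proof}
For $1\le m\le n$, put $\sigma_m=\lambda(n/m)^{1/\theta}$ and
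\[
z_m(y,t)=\min_{a\in\R^m}\Big\{\|a\|_2^2+t^{-1}\Big\|y-\sum_{j\le m}a_j\psi_j\Big\|^2\Big\}.
\]
We first show that
\begin{equation}\label{eq:golf}
\E z_m(y,ms)\le CL_s(y)/m\qquad\text{for }y\in H,\ s\ge\sigma_m .
\end{equation}
Let $s_k=4^{k/\theta}s$, so that $L_{s_k}(\psi)\le m4^{-k}$. For $0\le k<\bar k=\lfloor\log_2m\rfloor$, take disjoint batches $B_k\subset\{1,\dots,m\}$ of sizes $b_k=\lfloor m2^{-k-1}\rfloor\ge m2^{-k-2}$. Starting from $y_0=y$, define
\[
a_j=b_k^{-1}\langle(T+s_k)^{-1}y_k,\psi_j\rangle\quad(j\in B_k),\qquad y_{k+1}=T(T+s_k)^{-1}y_k-\sum_{j\in B_k}a_j\psi_j ,
\]
and set the unused coefficients to zero.

Given $y_k$, the vector $y_{k+1}$ is a centred sum of independent terms, and $\E[a_j^2\mid y_k]\le L_{s_k}(y_k)/b_k^2$ for $j\in B_k$. Thus $A_k=\E L_{s_k}(y_k)$ satisfies
\[
A_{k+1}\le\frac{m4^{-k-1}}{b_k}A_k\le2^{-k}A_k,\qquad\text{so that}\qquad A_k\le2^{-k(k-1)/2}L_s(y).
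\]
It follows that $\E\|a\|_2^2\le\sum_kA_k/b_k\le CL_s(y)/m$. The remaining error is
\[
y-\sum_ja_j\psi_j=\sum_{k<\bar k}s_k(T+s_k)^{-1}y_k+y_{\bar k}.
\]
The $k$th summand has mean squared norm at most $s_kA_k$. Also $N(s_{\bar k+1})\le1/2$, which forces $\|T\|\le s_{\bar k+1}$ and hence $\E\|y_{\bar k}\|^2\le Cs_{\bar k}A_{\bar k}$. By Minkowski's inequality, the mean squared error is at most $C(\sum_k\sqrt{s_kA_k})^2\le CsL_s(y)$. This proves \eqref{eq:golf}.

Next let $J=\lceil1/\theta\rceil+2$ and $J\le m<n$. Put $b=\lfloor m/J\rfloor$, $s=\sigma_b$ and $t_k=2^kbs$. Given $\psi$, the variable $z_m(\psi,t)$ is at most the minimum of $J$ independent copies of $z_b(\psi,t)$. By \eqref{eq:golf} and Markov's inequality,
\[
\P\big(z_m(\psi,t_k)>1\mid\psi\big)\le\big(CL_{2^ks}(\psi)/b\big)^J\le C\,2^{-k\theta(J-1)}L_s(\psi)/b .
\]
If $z_m(\psi,t)\le1$, the minimizing coefficients have norm at most one and squared error at most $t\,z_m(\psi,t)$. Use the first $t_k$ at which this happens. Since $\theta(J-1)>1$,
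\[
e_m\le t_0\,\E z_m(\psi,t_0)+\sum_{k\ge0}t_{k+1}\,\P\big(z_m(\psi,t_k)>1\big)\le CsN(s)\le C\Big(\frac n{m+1}\Big)^{1/\theta}\lambda N(\lambda).
\]
For $m<J$, take $s=\lambda(2n)^{1/\theta}$. Then $N(s)\le1/2$, so $\|T\|\le s$ and $e_m\le\operatorname{tr}T\le2sN(s)$. The same bound follows.
\end{proof}

\section{Stein Importance Sampling}\label{sec:SIS}

Deleting sample points can only increase $D_n$. We may therefore bound it using any subsample, including one that cannot be identified in practice.

\subsection{Independent subsamples}\label{sec:sub}

\begin{definition}
The chain \emph{carries} a probability measure $\mu$ if there are $c>0$ and, on an extension of the probability space, independent $Y_1,Y_2,\dots$ with law $\mu$ such that, almost surely, $\{Y_1,\dots,Y_{\lfloor cn\rfloor}\}\subset\{X_1,\dots,X_n\}$ for all large $n$.
\end{definition}

By rejection sampling, a chain that carries $\mu$ also carries every probability measure $\mu'\le C\mu$.

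\begin{lemma}\label{lem:carry}
A $V$-uniformly ergodic chain carries each of the following:
\begin{enumerate}[label=(\alph*)]
\item a measure $\mu$ equivalent to $\nu$, such that $u=\dd\nu/\dd\mu$ satisfies $\nu(e^{cu})<\infty$ for some $c>0$;
\item the probability measure proportional to $(1+\log V)^{-2}\,\nu$;
\item $\nu$ itself, if the chain is reversible or $V$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard splitting construction \cite[Chapters 5, 10, 15 and 17]{MT}, \cite{RT}. For a suitable $b$, the skeleton with kernel $P^b$ satisfies a geometric drift condition with function $V$, and a one-step minorization on a sublevel set of $V$. After an almost surely finite initial segment, it splits into independent and identically distributed tours $(Z_0,\dots,Z_{\tau-1})$. For some $\gamma>1$,
\[
\E\gamma^\tau<\infty,\qquad\E_x\gamma^\tau\le CV(x),\qquad\E\sum_{t<\tau}f(Z_t)=\nu(f)\,\E\tau\quad(f\ge0).
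\]
Under $\E_x$, the symbol $\tau$ denotes the time to the first regeneration from $x$.

A \emph{selection rule} consists of measurable functions $s_t\ge0$ of the tour with $\sum_{t<\tau}s_t\le1$. Independently in each tour, select $Z_t$ with probability $s_t$, and otherwise select nothing. By the strong law, the chain carries the normalization of
\[
\sigma(A)=\E\sum_{t<\tau}s_t\ind_A(Z_t),
\]
provided that $\sigma\ne0$.

For (a), take $s_t=1/\tau$, and let $Y\sim\mu$ be the selected point. Then $\nu(A)=\E[\tau\ind_A(Y)]/\E\tau$, so $u(Y)=\E[\tau\mid Y]/\E\tau>0$. By Jensen's inequality, $u$ has an exponential moment under $\mu$. It therefore has one under $\nu=u\mu$.

For (b), take $s_t=\frac12(\tau-t)^{-2}$. The Markov property and Jensen's inequality give
\[
\frac{\dd\sigma}{\dd\nu}(x)=\tfrac12\,\E\tau\;\E_x[\tau^{-2}]\ge\tfrac12(\E_x\tau)^{-2}\ge c\,(1+\log V(x))^{-2}.
\]
Rejection sampling proves (b), and also (c) for bounded $V$.

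Suppose finally that the chain is reversible. Then $P$, and hence $P^b$, has an absolute spectral gap on $L^2(\nu)$ \cite[Theorem 2.1]{RR}. Thus the sum of $\ind_A$ over $m$ steps of the stationary skeleton has variance at most $Cm\nu(A)$, uniformly in $A$. Let $N_A=\sum_{t<\tau}\ind_A(Z_t)$. By the regenerative central limit theorem, the same sum, centred and divided by $\sqrt m$, has a normal limit with variance $\E(N_A-\nu(A)\tau)^2/\E\tau$. Fatou's lemma gives $\E N_A^2\le C\nu(A)$. Consequently, for a constant $c_0>0$ independent of $A$,
\[
\P(N_A>0)\ge\frac{(\E N_A)^2}{\E N_A^2}\ge c_0\,\nu(A)\qquad\text{whenever }\nu(A)>0.
\]

Let $\mathcal{K}\subset L^2(\nu)$ be the set of densities $\dd\sigma/\dd\nu$ arising from selection rules. The rules form a closed, bounded, convex subset of $L^2(\mathbb{Q})$, where $\mathbb{Q}$ is the finite measure $\E\sum_{t<\tau}\delta_{(\mathrm{tour},t)}$. The map from a rule to its density is a multiple of the conditional expectation given $Z_t$. Hence $\mathcal{K}$ is convex and weakly compact. For $f\in L^2(\nu)$, selecting a point of the tour at which $f$ is largest, when that value is positive, gives
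\[
\sup_{\phi\in\mathcal{K}}\nu(f\phi)=\E\max_{t<\tau}f_+(Z_t)=\int_0^\infty\P(N_{\{f>y\}}>0)\,\dd y\ge c_0\,\nu(f).
\]
By the Hahn--Banach theorem, the constant function $c_0$ lies in $\mathcal{K}$. The corresponding rule selects points with law $\nu$.
\end{proof}

\subsection{The Stein correction}

For a probability measure $\mu\gg\pi$, let
\[
\psi_\mu=\frac{\dd\pi}{\dd\mu}(Y)\,\Phi(Y),\qquad Y\sim\mu .
\]
This vector has mean zero whenever it is integrable. If $\nu(F^2)<\infty$, the non-zero eigenvalues of the covariance of $\psi_\nu$ are those of the kernel $\frac{\dd\pi}{\dd\nu}(x)k_\pi(x,y)\frac{\dd\pi}{\dd\nu}(y)$ on $L^2(\nu)$. Call a $V$-uniformly ergodic chain \emph{regular} if it is reversible or $V$ is bounded. Independent sampling is regular, and so is any $V$-uniformly ergodic Metropolis--Hastings chain.

\begin{theorem}[Rates for the Stein Correction]\label{thm:main}
Let $\{X_t\}$ be a Harris recurrent Markov chain with invariant probability measure $\nu\gg\pi$.
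\begin{enumerate}[label=(\alph*)]
\item $D_n\to0$ almost surely.
\item If the chain carries $\mu\gg\pi$ and $\E\|\psi_\mu\|^2<\infty$, then for every $\beta\ge0$,
\[
D_n=\OP\big((\bar e_n/n)^{1/2}\big),
\]
where $\bar e_n$ is computed from $\psi_\mu$.
\end{enumerate}
Suppose in addition that the chain is $V$-uniformly ergodic.
\begin{enumerate}[label=(\alph*),resume]
\item Let $1<q\le2$. If $\nu\big(F^q\log^{q-1}(e+F)\big)<\infty$, or if the chain is regular and $\nu(F^q)<\infty$, then
\[
D_n=\oP(n^{-1+1/q}).
\]
\item Let $\nu(F^2)<\infty$, and define $\lambda_j$, $L_s$ and $N$ from $\psi_\nu$. Put $m=n$ if the chain is regular, and $m=\lfloor n/\log n\rfloor$ otherwise. Suppose that $\theta\in(0,1]$ is fixed and that, for each $n$, \eqref{eq:lev} holds with $\lambda=s_n$. Then
\[
D_n^2=\OP\big(s_mN(s_m)/m\big).
\]
In particular, if $F\le B$ almost everywhere, then
\begin{equation}\label{eq:bounded}
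D_n^2=\OP\Big(\frac1m\sum_j\min\{\lambda_j,B^2/m\}\Big).
\end{equation}
\end{enumerate}
If $\mathbb{S}$ is convergence determining, (a) implies that $\hat\pi^n\to\pi$ weakly, almost surely.
\end{theorem}

\begin{proof}
(a) Let $\mathcal{C}\subset H_\pi$ be the closed convex hull of the support of the law of $\Phi$ under $\nu$. By separability and Harris recurrence, the closure of $\{\Phi(X_t):t\ge1\}$ almost surely contains this support. Hence $\lim_nD_n\le\operatorname{dist}(0,\mathcal{C})$. If $0\notin\mathcal{C}$, separation gives $h\in H_\pi$ with $h\ge1$ $\nu$-almost everywhere. Since $\pi\ll\nu$, this contradicts $\pi(h)=0$.

(b) Let $\rho=\dd\pi/\dd\mu$, $\psi_j=\rho(Y_j)\Phi(Y_j)$ and $n'=\lfloor cn\rfloor$, where we may assume $c\le1$. Give $Y_j$ a weight proportional to $(1+v_j)\rho(Y_j)$, where $v$ attains $R_{n'}$. These weights are non-negative. Before normalization, their sum is at least $\frac12\sum_{j\le n'}\rho(Y_j)$, which is eventually at least $n'/4$. Thus, almost surely,
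\begin{equation}\label{eq:transfer}
D_n\le4R_{n'}/n'\qquad\text{for all large }n.
\end{equation}
Now apply Proposition~\ref{prop:interp} and \eqref{eq:double}.

(c) If the chain is regular and $\nu(F^q)<\infty$, take $\mu=\nu$. Otherwise take $\mu$ from Lemma~\ref{lem:carry}(a), so that $\E\|\psi_\mu\|^q=\nu(u^{q-1}F^q)$. For every $A>0$, considering whether $u\le A\log(e+F)$ gives
\[
u^{q-1}F^q\le A^{q-1}F^q\log^{q-1}(e+F)+u^{q-1}e^{qu/A}.
\]
The right-hand side is $\nu$-integrable for large $A$. In both cases, then, $\E\|\psi_\mu\|^q<\infty$.

For $q=2$, use (b) with $\beta=1$ and recall that $\bar e_n\to0$. For $q<2$, use the Marcinkiewicz--Zygmund law in Hilbert space \cite{deA}: centred independent and identically distributed vectors with finite $q$th moment satisfy $\|\sum_{j\le n}\psi_j\|=o(n^{1/q})$ almost surely. Since $R_n\le\|\sum_{j\le n}\psi_j\|$, the claim follows from \eqref{eq:transfer}, whose proof did not use second moments.

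(d) For a regular chain, combine (b), Lemma~\ref{lem:carry}(c) and Proposition~\ref{prop:spec}. In general, let $b=\lceil A\log n\rceil$ with $A\ge1$, and let $m'=\lfloor(n-1)/b\rfloor\asymp m$. Given $X_1$, the law of $(X_{1+b},\dots,X_{1+m'b})$ is within total variation distance
\[
C\varrho^b\sum_{j<m'}\E[V(X_{1+jb})\mid X_1]\le Cn\varrho^bV(X_1)
\]
of $\nu^{\otimes m'}$. This tends to zero if $A$ is large. The result for $m'$ independent samples and \eqref{eq:double} give the claim.

Finally, $F\le B$ implies $L_s(\psi_\nu)\le B^2/s$. We may then take $\theta=1$ and $s_n=B^2/n$, and $sN(s)\le\sum_j\min\{\lambda_j,s\}$ gives \eqref{eq:bounded}.
\end{proof}

The condition in (c) with $q=2$ follows from the conditions of \cite[Theorem 1(b)]{HSR} and \cite[Theorem 1]{LDM}. It is familiar from the central limit theorem for geometrically mixing sequences \cite{DMR}. For independent samples we also obtain a mean square bound, which strengthens \cite[Theorem 2]{LDM}.

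\begin{corollary}
If the $X_t$ are independent with law $\nu$, $\nu(F^2)<\infty$ and $\nu(\|\Phi\|)<\infty$, then $\E D_n^2=o(n^{-1})$.
\end{corollary}

\begin{proof}
Let $E$ be the event that $\sum_{j=2}^n\frac{\dd\pi}{\dd\nu}(X_j)<n/2$. The summands are non-negative with mean one, so $\P(E)\le Ce^{-cn}$. Off $E$ we have $D_n\le4R_n/n$. On $E$ we use $D_n\le\|\Phi(X_1)\|$, which is independent of $E$. Hence $\E D_n=o(n^{-1/2})$. Since $D_{2n}$ is at most the minimum of two independent copies of $D_n$, we have $\E D_{2n}^2\le(\E D_n)^2$. Monotonicity deals with odd sample sizes.
\end{proof}

\begin{example}[Eigenvalue Decay]
Consider a regular chain with $F$ bounded. If $\lambda_j=\mathcal{O}(j^{-\alpha})$ with $\alpha>1$, then \eqref{eq:bounded} gives $D_n=\OP(n^{-1+1/(2\alpha)})$. If $\lambda_j=\mathcal{O}(e^{-cj})$, it gives $D_n=\OP(\sqrt{\log n}/n)$. The corresponding rates in \cite{Hayakawa}, for independent samples from $\pi$, are $n^{-(\alpha-1)/(\alpha+1)}$ and $(\log n)/n$.

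If the $L^2(\nu)$-normalized eigenfunctions are uniformly bounded, then $L_s(\psi_\nu)\le CN(s)$. Taking $\theta=1/\alpha$ and $s_n=Cn^{-\alpha}$ in (d) improves the polynomial rate to $\OP(n^{-\alpha/2})$.

The theorem applies to any centred kernel. For the periodic Sobolev space of mixed smoothness $a>1/2$ in dimension $d$, with uniform nodes, we have $L_s\le Cs^{-1/(2a)}\log^{d-1}(e+1/s)$. We may take $\theta=1/(2a)$ and $s_n=Cn^{-2a}(\log n)^{2a(d-1)}$ for $n\ge2$. The resulting rate is $n^{-a}(\log n)^{a(d-1)}$. In \cite{NSU}, independent nodes give $n^{-a}(\log n)^{ad}$, and the extra factor is removed by compressing a larger sample.
\end{example}

We next apply (b) directly. Let $\pi$ have a positive density $p$ on $\R^d$. The canonical Stein kernel with base space $H$ corresponds to $H_\pi=\mathcal{A}H^d$, with the quotient norm, where
\[
\mathcal{A}h=\nabla\cdot h+h\cdot\nabla\log p=p^{-1}\nabla\cdot(ph).
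\]

\begin{corollary}[Canonical Stein Kernel]\label{cor:canon}
Let $r>d/2$ be an integer, and assume the following.
\begin{enumerate}[label=(\roman*)]
\item $\log p\in\mathcal{C}^{r+1}$, its derivatives of orders $1,\dots,r+1$ grow at most polynomially, and $p(x)\le Ce^{-c\|x\|}$.
\item The functions in $H$ are continuous and satisfy $\sup_x\|h\|_{W^{r+1,2}(B(x,1))}\le C\|h\|_H$.
\item The chain is $V$-uniformly ergodic, $\log V$ grows at most polynomially, and $\nu(\dd x)\ge c\,p(x)^\kappa\,\dd x$ for some $\kappa>0$.
\end{enumerate}
Then $D_n=\OP(n^{-\gamma})$ for every $\gamma>0$ with $\gamma\le r/d$ and $\gamma<1/\kappa$.
\end{corollary}

\begin{proof}
By Sobolev embedding, functions in $H$ and their gradients are bounded and continuous, so integration by parts gives $\pi(\mathcal{A}h)=0$. Choose $\kappa<\kappa'<1/\gamma$. By Lemma~\ref{lem:carry}(b) and rejection sampling, the chain carries the law with density $\mu\propto p^{\kappa'}$. Put $\rho=p/\mu$. There is a function $W\ge1$ of polynomial growth such that $\|\nabla\log p\|\le W(x)$ on $B(x,1)$ and
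\[
\|f\|_{W^{r,2}(B(x,1))}\le W(x)\|f\|_{H_\pi}\qquad(f\in H_\pi).
\]
In particular, $\|\Phi(x)\|\le CW(x)$. If $\gamma=1-1/q\le1/2$, then
\[
\E\|\psi_\mu\|^q\le C\int W^qp^{q(1-\kappa'\gamma)}\,\dd x<\infty,
\]
and the proof of Theorem~\ref{thm:main}(c) applies. Assume from now on that $\beta=2\gamma-1>0$. As $\kappa'<2$, the same calculation gives $\E\|\psi_\mu\|^2<\infty$.

Fix disjoint small balls $U_1,\dots,U_J\subset B(0,1)$ around a unisolvent set for polynomials of degree less than $r$. For all $y_j\in U_j$, there are uniformly bounded $b_j$ such that $Q(0)=\sum_jb_jQ(y_j)$ for each such polynomial $Q$. The Bramble--Hilbert lemma, Sobolev embedding and scaling \cite[Chapter 4]{BS} give, for $t\le1$,
\begin{equation}\label{eq:BH}
\Big\|\Phi(x)-\sum_jb_j\Phi(x+ty_j)\Big\|\le CW(x)\,t^{r-d/2}.
\end{equation}
Call $t\le1/W(x)$ \emph{good} if each set $x+tU_j$ contains at least $A$ of the points $Y_1,\dots,Y_m$, where $A$ is a large fixed integer. On $B(x,1/W(x))$, both $\rho$ and $\mu$ vary by a bounded factor. For good $t$, average $A$ disjoint instances of \eqref{eq:BH} and multiply by $\rho(x)$. This approximates $\rho(x)\Phi(x)$ by the vectors $\rho(Y_i)\Phi(Y_i)$, with coefficients of squared norm at most $C/A\le1$.

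Let $\zeta$ be the infimum of the good $t$, with $\zeta=1$ if there are none. Since $d\beta\le2r-d$, the squared stable interpolation error at $x$ is at most $C\rho(x)^2W(x)^2\zeta^{d\beta}$. Binomial tail bounds at the radius $t/W(x)$ give
\[
\P(\zeta>t)\le C\exp\big(-c\,m\,\mu(x)W(x)^{-d}t^d\big),\qquad0<t\le1 .
\]
Hence $\E\zeta^{d\beta}\le C(m\mu(x)W(x)^{-d})^{-\beta}$, and
\[
e_m\le Cm^{-\beta}\int W^{2+d\beta}\,p^{2(1-\kappa'\gamma)}\,\dd x\le Cm^{-\beta}.
\]
Theorem~\ref{thm:main}(b) finishes the proof.
\end{proof}

For signed weights on compact domains, rates of this type appear in \cite{KS}, and in \cite{Barp} for Stein kernels.

\begin{example}[Unadjusted Langevin Algorithm]
Let $\pi=\mathcal{N}(0,I_d)$ and $X_{t+1}=(1-h/2)X_t+\sqrt h\,Z_t$, with independent standard normal $Z_t$ and $0<h<4$. The invariant density is proportional to $p^{1-h/4}$, and we may take $V(x)=1+\|x\|^2$. The inverse multiquadric kernel satisfies (ii) for every $r$. Therefore $D_n=\OP(n^{-\gamma})$ for every $\gamma<4/(4-h)$, which includes rates faster than $1/n$. The statement is asymptotic, and its constant depends on the dimension.
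\end{example}

\subsection{Stein kernel estimators}\label{sec:est}

Algorithm 1 and Theorem 1 of \cite{HSR} allow the Gram matrix to be built from an exchangeable, positive semidefinite array $k_\pi^{ij}$ with $\E k_\pi^{ij}=k_\pi$ for $i\ne j$. The proof there treats the weights as minimizers of the exact discrepancy, whereas the algorithm minimizes the estimated one. The weights can then adapt to the noise, and the conclusion can fail.

\begin{example}[Inconsistency]
Let $\pi$ be uniform on $\{-1,1\}$ and let $k_\pi(x,y)=xy$. Draw the $X_i$ independently with $\P(X_i=1)=3/4$. For independent uniform signs $\xi_i$, put
\[
k_\pi^{ij}(x,y)=(x+\xi_i)(y+\xi_j)+\ind\{i=j\}.
\]
This array is bounded, exchangeable, positive semidefinite and unbiased off the diagonal, so the conditions of both parts of \cite[Theorem 1]{HSR} hold. With $z_i=X_i+\xi_i$, the Gram matrix is $I+zz^\top$. The unique minimizer subject to $\sum_iw_i=1$ is
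\[
w_i\propto1-\vartheta_nz_i,\qquad\vartheta_n=\frac{\sum_iz_i}{1+\sum_iz_i^2}\to\frac14\quad\text{almost surely}.
\]
Since $|z_i|\le2$, these weights are eventually positive and so solve the constrained problem. However,
\[
\mathbb{S}(\hat\pi^n\Vert\pi)=\Big|\sum_iw_iX_i\Big|\to\frac{1/2-1/4}{1-1/8}=\frac27\quad\text{almost surely}.
\]
\end{example}

If the weights are computed from approximate features $\hat\Phi_i\in H_\pi$, the triangle inequality gives
\[
\mathbb{S}(\hat\pi^n\Vert\pi)\le D_n+2\max_{i\le n}\|\hat\Phi_i-\Phi(X_i)\|.
\]
Our rates therefore persist when the feature error is made uniformly small enough.

\section{Lower Bounds}\label{sec:lower}

For a $\pi$-integrable map $U:S\to\ell^2$, the features $\Phi=U-\pi(U)$ define the Stein kernel of the generator $f\mapsto\pi(f)-f$ with base kernel $\langle U(x),U(y)\rangle$. If $\mathcal{J}$ is the set of coordinates of $U$ that vanish at all sample points, then
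\begin{equation}\label{eq:unseen}
D_n^2\ge\sum_{j\in\mathcal{J}}\pi(U_j)^2 .
\end{equation}
Also $T\preceq\pi(U\otimes U)$ when $\nu=\pi$ and $U$ is square integrable. We write $\mathbf{b}_j$ for the standard basis of $\ell^2$.

\begin{proposition}[Sharpness of Theorem~\ref{thm:main}]\label{prop:sharp}
Each of the following occurs on a countable state space with $\nu=\pi$.
\begin{enumerate}[label=(\alph*)]
\item Given $n$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\sum_j\lambda_j\le1$, the samples are independent, $F\le2$, the $j$th eigenvalue is at most $\lambda_j$ for every $j$, and
\[
\P\Big(D_n^2\ge\frac1{48n}\sum_j\min\{\lambda_j,1/n\}\Big)\ge\frac13 .
\]
\item Given $\epsilon_n\to0$, the samples are independent, $F\le2$, and $D_n\ge\epsilon_nn^{-1/2}$ for all large $n$.
\item Given $1<q\le2$ and a non-decreasing function $\omega\ge1$ with $\omega(t)=o(\log^{q-1}t)$, the chain is $V$-uniformly ergodic and $\nu(F^q\omega(F))<\infty$, but $D_n$ is not $\OP(n^{-1+1/q})$.
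\item Given $\alpha>1$, the chain is $V$-uniformly ergodic, $F\le2$, $\lambda_j=\mathcal{O}(j^{-\alpha})$, and $\P\big(D_n\ge c\,(n/\log n)^{-1+1/(2\alpha)}\big)\ge1/2$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $A=\sum_{j\le n}\min\{\lambda_j,1/n\}$ and $B=\sum_{j>n}\lambda_j$. Since $\lambda_n\le1/n$, the sum in the statement equals $A+B$, and $A\ge n\lambda_n$.

Suppose first that $B\le2A$. Take $\pi(0)=1/2$ and $U(0)=0$. For $1\le j\le n$, take $\pi(j)=1/(2n)$ and $U(j)=\min\{n\lambda_j,1\}^{1/2}\,\mathbf{b}_j$. Each such state is missed with probability at least $1/2$. Thus $Z=\sum_{j\text{ missed}}\min\{\lambda_j,1/n\}$ satisfies $Z\le A$ and $\E Z\ge A/2$, so $\P(Z\ge A/4)\ge1/3$. On this event, \eqref{eq:unseen} gives $D_n^2\ge Z/(4n)\ge(A+B)/(48n)$.

If $B>2A$, take $\pi(j)=\lambda_j/B\le1/(2n)$ and $U(j)=\sqrt B\,\mathbf{b}_j$ for $j>n$. The sampled states have total $\pi$-mass at most $1/2$. Cauchy--Schwarz on those coordinates gives $D_n^2\ge B/(4n)\ge(A+B)/(6n)$.

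(b) Take $U(j)=\mathbf{b}_j$ and a non-increasing probability vector $\pi$ with $\sum_{j>n}\pi(j)\ge\epsilon_n$ for all large $n$. Apply the same Cauchy--Schwarz argument.

For (c) and (d), start the chain at a state $0$. From there it enters a path number $j$ with probability $p_j$, where $\sum_jp_j\le1/2$, and otherwise stays at $0$. It traverses the $l_j$ states of that path in order and returns to $0$. Suppose that $\sum_jp_j\gamma^{l_j}<\infty$ for some $\gamma>1$. The function $V=\gamma^{\,\text{steps to }0}$ then satisfies a geometric drift condition towards the aperiodic atom $0$, so the chain is $V$-uniformly ergodic. Path $j$ has stationary mass $\nu(0)p_jl_j$, and it is visited by time $n$ with probability at most $np_j$. Set $U(0)=0$, and $U=a_j\mathbf{b}_j$ on path $j$.

(c) Take $p_j=2^{-j-1}$ and $l_j=j$. Since $j^{1-q}\omega(4^j)\to0$, there are an infinite set $\mathcal{I}$ and numbers $1\le b_j\le j$ with $b_j\to\infty$ such that
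\[
\sum_{j\in\mathcal{I}}b_j^q\,j^{1-q}\,\omega(4^j)<\infty .
\]
Let $a_j=b_j2^{j/q}/j$ for $j\in\mathcal{I}$, and $a_j=0$ otherwise. Then $U$ is integrable. On path $j$ we have $F\le2a_j\le4^j$ for large $j\in\mathcal{I}$, and $F$ is bounded elsewhere. The displayed sum therefore shows that $\nu(F^q\omega(F))<\infty$. At time $n=2^j$ with $j\in\mathcal{I}$, path $j$ is unvisited with probability at least $1/2$. In that case, \eqref{eq:unseen} gives $D_n\ge c\,b_j\,n^{-1+1/q}$.

(d) Take $l_j=\lceil\log(j+1)\rceil$, $p_j=cj^{-\alpha}/l_j$ and $a_j=1$. The ergodicity condition holds when $0<\log\gamma<\alpha-1$, and path $j$ has mass proportional to $j^{-\alpha}$. Let $J=\lceil A(n/\log n)^{1/\alpha}\rceil$, with $A$ so large that $np_j\le1/4$ for $J<j\le2J$. With probability at least $1/2$, at least half of these paths are unvisited. Then \eqref{eq:unseen} gives $D_n^2\ge cJ^{1-2\alpha}$.
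\end{proof}

These are worst-case statements, and we do not claim that Theorem~\ref{thm:main}(b) is sharp for every kernel and chain. For Sobolev-type kernels, however, the rate cannot be improved by any choice of points. The last condition below is Assumption 1 of \cite{HSR}.

\begin{proposition}[Optimality Among All Point Sets]
Assume (i) and (ii) of Corollary~\ref{cor:canon}. Suppose that $W^{r+1,2}(\R^d)$ embeds continuously in $H$, and that some $h_0\in H_\pi$ tends to $+\infty$ at infinity. Then every probability measure $\eta$ with at most $n$ atoms and no other mass satisfies $\mathbb{S}(\eta\Vert\pi)\ge cn^{-r/d}$.
\end{proposition}

\begin{proof}
We may assume that $\mathbb{S}(\eta\Vert\pi)\le1$, so that $\eta(h_0)\le\|h_0\|$. As $h_0$ is continuous and tends to infinity, there is a ball $B$, independent of $\eta$, with $\eta(B)\ge1/2$. Fix a smooth function $\chi\ge0$ that equals one on $B$ and is compactly supported in a larger open ball $B'$.

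Among $2n$ disjoint balls in $B$ of radius $cn^{-1/d}$, at least $n$ contain no atom. Place a rescaled smooth bump of height $cn^{-r/d}$ in each of these. Their sum $\varphi$ satisfies $\eta(\varphi)=0$, $\|\varphi\|_{W^{r,2}}\le1$ and $\pi(\varphi)\ge cn^{-r/d}$. Let $f=\chi\,\pi(\varphi)/\pi(\chi)-\varphi$. Then $pf\in W_0^{r,2}(B')$ has integral zero and norm at most $C$.

Bogovski\u{\i}'s theorem \cite[\S III.3]{Galdi}, or integration if $d=1$, gives $G\in W_0^{r+1,2}(B')^d$ with $\nabla\cdot G=pf$ and $\|G\|_{W^{r+1,2}}\le C$. Thus $f=\mathcal{A}(G/p)$ and $\|f\|_{H_\pi}\le C$, while $\eta(f)\ge\pi(\varphi)/(2\pi(\chi))\ge cn^{-r/d}$.
\end{proof}

For a Gaussian target, these assumptions hold when the base kernel is the sum of $(1+\|x-y\|^2)^{-1/2}$ and the Mat\'ern kernel with space $W^{r+1,2}(\R^d)$. The function $h_0$ is constructed in the proof of \cite[Theorem 8]{GM}. For this kernel, the Stein correction of any chain satisfying (iii) of Corollary~\ref{cor:canon} with $\kappa<d/r$ attains the optimal order $n^{-r/d}$.

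\end{document}
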